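# The Necessity of Land Bubbles in Life-Cycle Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bubble necessity theorem for overlapping generations economies with arbitrary finite lifetimes, heterogeneous households, idiosyncratic and aggregate risk, incomplete markets, borrowing, and capital. Suppose that interest rates are low, relative to the growth of rents and output, in every equilibrium of the economy without land. Then in every equilibrium with land, its value stays above a fixed fraction of output, and unbalanced growth makes it exceed the present value of rents. The hypothesis cannot in general be reduced to the familiar steady-state test $R<G_d<G$. In exchange economies, we show that this test is valid for all lifetimes when relative risk aversion is at most one. For every higher risk aversion, it can fail with three-period lives.

## 1 Introduction

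Agriculture's share of output and employment has fallen for two centuries, while real estate remains the main asset of households. Hirano and Toda (2023) draw a strong conclusion from these facts. When labor productivity outgrows land productivity and the two factors are good substitutes, land must trade above the present value of its rents.

In their model, households live for two periods, have logarithmic utility, and can save only in land. The land price is then a fixed fraction of the wage, and the conclusion rests on this formula. Actual households live for many periods, lend to each other, and own capital. They may not need land at all, and its price has no formula. Does overvaluation survive in the life-cycle models that macroeconomists use?

We answer this question for economies with any finite lifetimes, heterogeneous risk aversion and patience, idiosyncratic and aggregate risk, capital, and any set of one-period securities. Let $A_t$ be labor productivity and $\Gamma_t$ the trend of the share of rents in output. Consider the counterfactual economy without land, and let $\mathcal M_{0,T}(Z)$ be the value its households place on a payoff $Z$ at date $T$. Suppose that every equilibrium of that economy satisfies

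$$\sup_T\ \mathcal M_{0,T}\big(A_T\min\{\Gamma_T,1\}\big)=\infty .$$

Theorem 1 shows that the value of land is then at least a fixed fraction of output, in every equilibrium, date, and state. If the rent share is summable, land is overvalued under every state price deflator.

The idea is to examine the dates and states at which land is cheapest. If land can be arbitrarily cheap, the economy seen from there converges to an equilibrium without land. The rescaled land price survives in the limit and bounds the displayed values, a contradiction.

The theorem has three implications. First, the necessity of bubbles does not depend on short lives, aggregation, or the absence of other stores of value.

Second, it yields explicit conditions. With logarithmic utility, Cobb–Douglas capital, and complete markets, the overvaluation condition of Hirano and Toda (2023) remains sufficient for any lifetimes and earnings profiles, provided that one root of a polynomial is low enough (Theorem 2).

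Third, the standard test for bubble necessity needs a correction. Since Tirole (1985), the test has been $R<G_d<G$, where $G$ is output growth, $G_d$ is rent growth, and $R$ is the *steady-state* interest rate without the asset. In exchange economies, this test is valid for all lifetimes if risk aversion is at most one. For every risk aversion above one, it can fail when households live for three periods (Theorem 3). The economy without land may have a cycle whose average interest rate exceeds that of every steady state.

## 2 Related literature

Santos and Woodford (1997) give general conditions that rule out bubbles. That bubbles can instead be unavoidable goes back to Wilson (1981) and Tirole (1985). Hirano and Toda (2025) prove the Bubble Necessity Theorem for deterministic two-period exchange economies, and for particular production and Bewley economies without aggregate risk. We take from them the idea of comparing rent growth with a counterfactual interest rate.

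Bosi, Le Van, and Pham (2026) sharpen the two-period exchange result. Pham and Toda (2026a,b) show that Tirole's claim can fail because capital collapses, and they classify the equilibria of his two-period model. With aggregate risk, Hirano and Toda (2023) treat the logarithmic two-period model. Hirano and Kishi (2026) treat a perpetual-youth model with complete markets and identical homothetic preferences.

These results rely on two-period lives or on aggregation. To our knowledge, no earlier necessity theorem covers general life-cycle economies, where the distribution of wealth is a state variable. Our counterexample also differs from that of Pham and Toda, since it has no capital.

Several tools have antecedents. Lemma 1 is the dividend-yield criterion of Montrucchio (2004). Assumption 3 is related to the dominant-root conditions of Aiyagari and Peled (1991) and Bloise and Reichlin (2023). The rescaling in Theorem 1 is in the spirit of blow-up arguments in analysis (Gidas and Spruck, 1981). Gross substitutability in overlapping generations is studied by Kehoe, Levine, Mas-Colell, and Woodford (1991). Multiple steady states and cycles with longer lives are studied by Kehoe and Levine (1990) and Aiyagari (1989). Like Pham and Toda (2026b), we construct examples by recovering dividends from a chosen path. Our existence proof uses the known link between Cobb–Douglas equilibria and Markov chains (Eaves, 1985).

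## 3 Fundamental value and bubble

The aggregate shock $z_t$ is a finite Markov chain. A *node* is a finite history with positive probability, and a *path* is an infinite sequence of successive nodes.

Land pays rent $D_t>0$ and has ex-rent price $P_t>0$. A *deflator* is a positive adapted process $\pi$ with

$$\pi_tP_t=\mathrm E_t[\pi_{t+1}(P_{t+1}+D_{t+1})].$$

With incomplete markets there are many. Given a deflator, the fundamental value and the bubble are

$$V_t=\frac1{\pi_t}\mathrm E_t\sum_{s>t}\pi_sD_s,\qquad B_t=P_t-V_t=\lim_{T\to\infty}\frac1{\pi_t}\mathrm E_t[\pi_TP_T]\ge0 .$$

Land is *overvalued* if $B_t>0$ at every node. Since $\pi_tB_t$ is a nonnegative martingale, a bubble at one node implies a bubble at all its predecessors.

**Lemma 1.** *If $\sum_tD_t/P_t<\infty$ along every path, then land is overvalued under every deflator.*

All proofs are in Appendix A.

## 4 Bubble necessity over the life cycle

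### 4.1 Model

**Preferences.** There are finitely many types $i$. In each period, a mass $\mu_i>0$ of type $i$ is born and lives at ages $0,\dots,L_i$, where $L_i\ge1$. Let $L=\max_iL_i$. Lifetime utility is

$$\mathrm E\sum_{j=0}^{L_i}\beta_{ij}\frac{c_j^{1-\gamma_i}}{1-\gamma_i},\qquad \beta_{ij}>0,\quad\gamma_i>0,$$

with logarithms if $\gamma_i=1$.

The labor endowment at age $j$ is $e_{ij}(z_t,\varepsilon_t)\ge0$, and it is positive at age 0. The idiosyncratic shock $\varepsilon_t$ is a finite Markov chain started at birth, independent across households and of $z$. Aggregate labor and land are both 1.

**Technologies.** Output, including undepreciated capital, is $Y_t=F(K_t,A_tH,A_{Xt}X)$, where $H$ is labor and $X$ is land. The function $F$ is concave and homogeneous of degree one. Labor productivity follows $A_{t+1}=G(z_t,z_{t+1})A_t$ with $G>0$, and land productivity $A_{Xt}>0$ is adapted.

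Put $k_t=K_t/A_t$ and $x_t=A_{Xt}/A_t$. The return on capital, the wage, and the rent are

$$R^K_t=F_K(k_t,1,x_t),\qquad w_t=A_tF_H(k_t,1,x_t),\qquad D_t=A_tx_tF_X(k_t,1,x_t).$$

**Assumption 1.** There are a compact interval $\mathcal K\subset[0,\infty)$ and constants $\bar x,\eta,c_1,c_2>0$ such that $F_K(k,1,x)\ge0$ and $F_H(k,1,x)>0$ are continuous on $\mathcal K\times[0,\bar x]$, and

$$c_1x^\eta\le xF_X(k,1,x)\le c_2x^\eta\qquad(k\in\mathcal K,\ 0<x\le\bar x).$$

If labor and land enter through a CES aggregate with elasticity $\sigma>1$, then $\eta=1-1/\sigma$. The index $\delta_t:=x_t^\eta$ equals the rent share up to bounded factors. We need a lower bound on its growth, but only when it is small.

**Assumption 2.** We have $x_t\le\bar x$. There are a function $g>0$ and a constant $\delta_*>0$ such that

$$\delta_{t+1}\ge g(z_t,z_{t+1})\min\{\delta_t,\delta_*\}.$$

Write $\Gamma_T=\prod_{t<T}g(z_t,z_{t+1})$.

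**Markets.** In each state $z$ there is a finite, possibly empty, set of one-period securities in zero net supply. Their payoffs $\mathbf a(z,\cdot)$ are linearly independent, and their prices are $\phi_t$. A household with wealth $W_t$ chooses capital $\kappa_t\ge0$, land $h_t\ge0$, and securities $b_t\ge-A_t\bar b$, where $\bar b\in(0,\infty]$. Its budget constraints are

$$c_t+\kappa_t+P_th_t+\phi_t\cdot b_t=w_te_t+W_t,$$

$$W_{t+1}=R^K_{t+1}\kappa_t+(P_{t+1}+D_{t+1})h_t+\mathbf a(z_t,z_{t+1})\cdot b_t .$$

Wealth is zero at birth, and holdings are zero in the last period of life. Households born before date 0 form finitely many groups, which own the initial capital and land and may hold claims on one another.

**Equilibrium.** An *equilibrium* consists of adapted prices and plans such that households optimize, factors earn their marginal products, all markets clear, and $k_t\in\mathcal K$ at every node. Identical households act identically.

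The upper bound on capital is harmless if $F_K(\infty,1,\bar x)<\min G$, because feasibility then bounds $k_t$. The lower bound is no restriction if $\mathcal K$ contains 0. Under an Inada condition, it excludes capital collapse, which is known to be a real exception to bubble necessity (Pham and Toda, 2026a). In §5.2 we prove that collapse does not occur in the logarithmic model.

### 4.2 The land-free economy

A *land-free equilibrium* is an equilibrium with positive consumption of the economy in which $x_t\equiv0$ and there is no land market. Its initial shock, initial capital in $\mathcal K$, and initial distribution of wealth are arbitrary.

Fix such an equilibrium. For a household $h$ alive at $t$ and $t+1$, let $m^h_{t+1}$ be its marginal rate of substitution, averaged over its next idiosyncratic shock. Define

$$\mathcal M_t(Z)=\max_h\mathrm E_t[m^h_{t+1}Z],\qquad \mathcal M_{t,T}=\mathcal M_t\circ\dots\circ\mathcal M_{T-1}.$$

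This is the value of a marginal claim that can be resold but not shorted. With complete markets and no borrowing limit, it is the ordinary present value.

**Assumption 3 (Low interest rates).** In every land-free equilibrium,

$$\sup_T\ \mathcal M_{0,T}\big(A_T\min\{\Gamma_T,1\}\big)=\infty .$$

The payoff is the smaller of the rent trend $A_T\Gamma_T$ and the output trend $A_T$. The assumption holds vacuously if there is no land-free equilibrium.

### 4.3 Low interest rates and land overvaluation

**Theorem 1 (Bubble necessity).** *Suppose Assumptions 1–3 hold.*

*(i) There is $\epsilon>0$ such that $P_t+D_t\ge\epsilon A_t$ at every node of every equilibrium, whatever the initial conditions.*

*(ii) If in addition $\sum_t\delta_t<\infty$ along every path, then land is overvalued in every equilibrium and under every deflator.*

To read the theorem, suppose there is no risk, a bond is traded at gross rate $R_t$, and $\delta_t=\delta_0g^t$. Rents then grow at the long-run rate $G_d=gG$. Define

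$$R^*=\sup\ \liminf_{T\to\infty}(R_0\cdots R_{T-1})^{1/T},$$

where the supremum is over land-free equilibria. Theorem 1 says that bubbles are necessary if

$$R^*<G_d<G .$$

Section 5.3 shows that $R^*$ cannot be replaced by the highest steady-state rate.

Theorem 1 concerns all equilibria and does not assert that one exists. We prove existence for the model of §5.2. Unlike Hirano and Toda (2023), we require finitely many shocks and bounded $x_t$.

## 5 Examples

### 5.1 Saving for retirement without credit

Suppose there are no securities and capital is unproductive, so that $F_K=0$ and $\mathcal K=\{0\}$. The only candidate for a land-free equilibrium is autarky, so Assumption 3 is an explicit condition on endowments and preferences.

If some type has no labor income at some age, autarky does not give positive consumption, and Assumption 3 holds automatically. Under Assumptions 1 and 2, a summable rent share then forces a bubble for all lifetimes, risk aversions, and income risks.

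### 5.2 Capital and aggregate risk

Let utility be logarithmic with $\sum_j\beta_{ij}=1$, and let the endowments $e_{ij}$ be nonrandom. Let $z_t$ be irreducible, markets be complete, and $\bar b=\infty$. We use the unique deflator that prices the securities. The technology is

$$F(K,H,X)=K^\alpha(H^\eta+X^\eta)^{(1-\alpha)/\eta},\qquad \alpha\in(0,1),\quad\eta=1-1/\sigma\in(0,1).$$

Here $K_0>0$, and we do not restrict capital to a given interval. Define

$$\lambda_{jl}=\sum_i\mu_i\beta_{ij}e_{il},\qquad \varphi(\zeta)=\alpha\zeta+(1-\alpha)\sum_{j,l}\lambda_{jl}\zeta^{\,l-j},$$

where $\beta_{ij}=e_{ij}=0$ for $j>L_i$. The $\lambda_{jl}$ sum to one, so $\varphi(1)=1$.

Suppose $\varphi'(1)<0$. This says that the mean age of spending exceeds the mean age of earning by more than $\alpha/(1-\alpha)$. As $\varphi$ is strictly convex in $\log\zeta$ and unbounded, the equation $\varphi=1$ has exactly one other positive root, $1/\rho>1$. Without risk, $\rho$ is the ratio $R/G$ in the land-free steady state. Let $\log\bar g$ be the stationary mean of $\log g(z_t,z_{t+1})$.

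**Theorem 2.** *Suppose Assumption 2 holds, $\varphi'(1)<0$, $\rho<\bar g$, and*

$$\mathrm E_0\sum_t(A_t/A_{Xt})^{1/\sigma-1}<\infty. \tag{5.1}$$

*Then in every equilibrium, $k_t$ is bounded away from zero, land is overvalued, and $V_t/P_t\to0$ almost surely. An equilibrium exists if each group born before date 0 owns a positive share of the portfolio of all capital and land, and no securities.*

Condition (5.1) is that of Hirano and Toda (2023). It says $\mathrm E_0\sum_t\delta_t<\infty$, so the rent share may fail to vanish on some paths.

For example, let $\delta_{t+1}=\min\{g(z_t,z_{t+1})\delta_t,\bar\delta\}$ with $\bar g<1$. For small $u>0$, we have $\delta_t\le C\Gamma_t^u$, and $\mathrm E_0\Gamma_t^u$ decays geometrically. So (5.1) holds, and the hypotheses reduce to $\rho<\bar g<1$. This is $R<G_d<G$ in geometric means.

### 5.3 Steady states and cycles

Now consider exchange economies. There is no risk, $F=H+X$, and one bond is traded without limit. We normalize $A_t\equiv1$, which amounts to rescaling the $\beta_{ij}$. Thus $G=1$ and $D_t=x_t$.

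If all households have optimized since birth, aggregate savings $S_t$ at date $t$ are a smooth function of $R_{t-L+1},\dots,R_{t+L-1}$. Summing budget constraints, aggregate consumption satisfies

$$C_t-1=R_{t-1}S_{t-1}-S_t. \tag{5.2}$$

Let $S(R)$ denote savings at a constant rate $R$. Its zeros are the land-free steady states. Let $R_{ss}$ be the largest zero, or 0 if there is none.

**Theorem 3.** *(i) Suppose $\gamma_i\le1$ for all $i$, and $D_{t+1}/D_t\to G_d$ with $R_{ss}<G_d<1$. Then land is overvalued in every equilibrium.*

*(ii) For every $\gamma>1$, there is an economy with $\gamma_i=\gamma$ for all $i$, lives of at most three periods, and $D_{t+1}/D_t\to G_d$ with $R_{ss}<G_d<1$, that has an equilibrium with $P_t=V_t$ for all $t$.*

Part (ii) follows from a partial converse to Theorem 1. A periodic sequence $(R_t^\circ)$ with $S_t=0$ for all $t$ is a land-free equilibrium. For $\zeta>0$, define a linear map on sequences of the same period by

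$$(J(\zeta)v)_t=\sum_l\frac{\partial S_t}{\partial R_{t+l}}\,\zeta^lv_{t+l},$$

with derivatives evaluated at $R^\circ$. Call the equilibrium *regular* if $\det J(\zeta)$ is not identically zero. A steady state with $S'(R)\ne0$ is regular.

**Proposition 1.** *Let a regular periodic land-free equilibrium have geometric mean interest rate $\bar R$. For all but finitely many $G_d\in(0,\min\{\bar R,1\})$, there are rents with $D_{t+1}/D_t\to G_d$ and an initial wealth distribution for which an equilibrium has $P_t=V_t$ for all $t$.*

So every regular cycle matters for bubble necessity, and not only the steady states. For $\gamma=2$, our construction gives an economy whose interest rate can alternate between $1/4$ and $1$, with geometric mean $1/2$, although $R_{ss}<0.48$.

## Appendix A Proofs

### A.1 Proof of Lemma 1

The process $\pi_tP_t\prod_{s\le t}(1+D_s/P_s)$ is a martingale. Suppose $B_t=0$ at some node, and hence at all its successors. Then $\mathrm E_t[\pi_TP_T]<\pi_tP_t/2$ for some $T$. By the martingale property, some date-$T$ successor has $\prod_{t<s\le T}(1+D_s/P_s)>2$. Repeating the argument from that successor produces a path along which $\sum_tD_t/P_t=\infty$. ∎

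### A.2 Proof of Theorem 1

A *contingency* $\nu$ of a household is a date in its life, together with an aggregate and idiosyncratic history of positive probability. Denote birth by $o$. Let $I_\nu$ be labor income and $U_\nu$ the derivative of lifetime utility with respect to $c_\nu$.

Consumption is positive, since income at birth is positive, land has a positive payoff, and marginal utility is infinite at zero. A household can always buy more land. Iterating the resulting Euler inequality gives

$$U_\nu(P_\nu+D_\nu)\le U_oP_o\qquad(\nu\ne o). \tag{A.1}$$

It can also multiply all its holdings by $1-u$ for small $u>0$, which changes consumption to $(1-u)c+uI$. Optimality gives

$$\sum_\nu U_\nu(c_\nu-I_\nu)\ge0. \tag{A.2}$$

There are finitely many combinations of type, age, and idiosyncratic history, each with positive mass. Market clearing therefore bounds each household's consumption and capital by a constant times $A_t$, and its land by a constant.

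Put $y_t=(P_t+D_t)/A_t\ge c_1\delta_t$, and suppose that (i) fails.

**Step 1: Choosing nodes where land is cheapest.** For each $n$, take an equilibrium and a node at which $y<1/n$. Let $\delta^\circ$ be the value of $\delta$ there, and put

$$\psi(\delta)=\min\{\delta/\delta^\circ,1\},\qquad v=\inf_s\ y_s/\psi(\delta_s),$$

where the infimum is over all nodes. Then $0<c_1\delta^\circ\le v<1/n$. Choose a node $s_n$ at which $y<2v\psi(\delta)$. Then $y_{s_n}<2/n$, and every node $s$ satisfies

$$\frac{y_s}{y_{s_n}}\ge\frac{\psi(\delta_s)}{2\psi(\delta_{s_n})}\ge\frac12\min\Big\{\frac{\delta_s}{\delta_{s_n}},1\Big\}.$$

Relabel $s_n$ as date 0 and rescale so that $A_0=1$, which homotheticity allows. Along a subsequence, the shock at $s_n$ is constant. The continuation economies then share one tree and the same $A_t$ and $\Gamma_t$.

Since $\delta_0^n\le y^n_0/c_1\to0$, Assumption 2 and induction give $\delta^n_t\ge\Gamma_t\delta^n_0$ at each fixed node for large $n$. Hence $\hat y^n_t:=y^n_t/y^n_0$ satisfies

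$$\hat y_0^n=1,\qquad \hat y^n_t\ge\tfrac12\min\{\Gamma_t,1\}\quad\text{for large }n. \tag{A.3}$$

**Step 2: Bounds.** We claim that at each node, $\hat y^n$ is bounded, and households born there have consumption bounded away from zero in all contingencies. The bounds may depend on the node but not on $n$. We argue by induction on the date.

Suppose $\hat y^n$ is bounded at a node, and consider a household born there. By (A.1) and (A.3), $U_\nu\le CU_o$ for all $\nu$. By (A.2),

$$I_o-c_o\le\sum_{\nu\ne o}\frac{U_\nu}{U_o}c_\nu. \tag{A.4}$$

Suppose $c_o\to0$ along a subsequence, so that $U_o\to\infty$. We may assume that every $c_\nu$ converges. If its limit is zero, its term in (A.4) is at most $Cc_\nu\to0$. If its limit is positive, $U_\nu c_\nu$ is bounded, and the term again tends to zero. Thus $I_o\to0$, which contradicts Assumption 1 and the positive endowment at birth.

So $U_o$ is bounded. Then every $U_\nu$ is bounded, and every $c_\nu$ is bounded away from zero. Because consumption is bounded above, every $U_\nu$ is also bounded away from zero. Now (A.1) bounds $\hat y^n$ at each immediate successor, which completes the induction.

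**Step 3: The limit is land-free.** At each node, $y^n_t=\hat y_t^ny_0^n\to0$. Hence $P^n_t$, $D^n_t$, and $x^n_t$ tend to zero.

From date $L$ on, every living household was born at date 0 or later, so Step 2 bounds its marginal rates of substitution. Each security is in zero net supply, so some household holds a nonnegative amount and is unconstrained in it. That household's Euler equation bounds the security's price.

Wealth and portfolios are bounded by backward induction on age. In the last period of life, $W=c-I$ is bounded. If next period's wealth is bounded in all contingencies, then so are the security payoffs $\mathbf a\cdot b$. Linear independence then bounds $b$, and the budget constraint bounds current wealth.

Take a diagonal subsequence along which $\hat y^n$ and all prices and quantities converge at every node of date $t\ge L$. Land drops out of the budget constraints. Factor prices converge by Assumption 1. Market clearing, the Euler inequalities for capital and securities, and complementary slackness all pass to the limit. By concavity, these conditions imply optimality. So the limit, started at any date-$L$ node, is a land-free equilibrium.

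**Step 4: Contradiction.** Divide the Euler inequality for land by $y_0^n$ and let $n\to\infty$. The limit $\hat y$ is finite and satisfies

$$A_t\hat y_t\ge\mathcal M_t(A_{t+1}\hat y_{t+1})\qquad(t\ge L).$$

The operator $\mathcal M_t$ is monotone and positively homogeneous. By (A.3), for every $T>L$,

$$A_L\hat y_L\ge\tfrac12\min\{\Gamma_L,1\}\,\mathcal M_{L,T}\big(A_T\min\{\Gamma_T/\Gamma_L,1\}\big).$$

Assumption 3 makes the right side unbounded in $T$. This contradiction proves (i).

For (ii), part (i) gives $D_t/(P_t+D_t)\le c_2\delta_t/\epsilon$. Hence $\sum_tD_t/P_t<\infty$ along every path, and Lemma 1 applies. ∎

### A.3 Proof of Theorem 2

Put $\xi_t=\pi_tY_t$ and $\chi_t=\delta_t/(1+\delta_t)$, which is at most some $\bar\chi<1$. Capital, land, and labor receive the shares $\alpha$, $(1-\alpha)\chi_t$, and $(1-\alpha)(1-\chi_t)$ of output.

The Euler equation for capital is $\pi_tK_{t+1}=\alpha\mathrm E_t\xi_{t+1}$. A type-$i$ household born at $t\ge0$ spends $\pi_{t+j}c_{t+j}=\beta_{ij}\omega_{it}$, where

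$$\omega_{it}=(1-\alpha)\sum_le_{il}\,\mathrm E_t[(1-\chi_{t+l})\xi_{t+l}].$$

For $t\ge L$, the goods market condition is therefore

$$\xi_t=\alpha\mathrm E_t\xi_{t+1}+(1-\alpha)\sum_{j,l}\lambda_{jl}\,\mathrm E_{t-j}[(1-\chi_{t-j+l})\xi_{t-j+l}]. \tag{A.5}$$

**Step 1: Capital does not collapse.** Output at $t+1$ covers the spending of households of age 1, so

$$\xi_{t+1}\ge(1-\alpha)(1-\bar\chi)\lambda_{10}\xi_t,\qquad\lambda_{10}>0.$$

Hence $K_{t+1}/Y_t=\alpha\mathrm E_t\xi_{t+1}/\xi_t$ is bounded away from zero, and it is at most one. So $ck_t^\alpha\le k_{t+1}\le Ck_t^\alpha$ for constants $c,C>0$. Thus $k_t$ stays in a compact interval $\mathcal K\subset(0,\infty)$, on which Assumption 1 holds.

**Step 2: Assumption 3 holds.** In a land-free equilibrium, (A.5) holds with $\chi\equiv0$. Also, the wealth of households born before $t$ equals the payoff of capital. With $\bar e_l=\sum_i\mu_i\sum_{l'>l}e_{il'}$, this reads

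$$\sum_i\mu_i\sum_{j\ge1}\sum_{j'\ge j}\beta_{ij'}\omega_{i,t-j}=\alpha\xi_t+(1-\alpha)\sum_{l\ge0}\bar e_l\,\mathrm E_t\xi_{t+l}\qquad(t\ge L). \tag{A.6}$$

*Growth of expectations.* Fix a date-$m$ node. By (A.5), for $t\ge m+L$ the positive sequence $\mathrm E_m\xi_t$ solves a linear recurrence with characteristic equation $\varphi(\zeta)=1$. It is therefore eventually a sum of terms $\zeta^t$ times polynomials in $t$.

Pringsheim's theorem states that a power series with nonnegative coefficients and finite radius of convergence is singular at that radius. So the largest modulus occurring in the sum is itself a positive root occurring in it, either $1$ or $1/\rho$. Both roots are simple. No other root has either modulus: the coefficients of $\zeta^0$ and $\zeta^1$ in $\varphi$ are positive, so $|\varphi(\zeta)|<\varphi(|\zeta|)$ unless $\zeta>0$.

Thus either $\mathrm E_m\xi_t$ or $\rho^t\mathrm E_m\xi_t$ has a positive finite limit. In the first case, applying $\mathrm E_m$ to (A.6) and letting $t\to\infty$ gives

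$$(1-\alpha)\sum_{j,l}\lambda_{jl}\,j=\alpha+(1-\alpha)\sum_{j,l}\lambda_{jl}\,l .$$

This says $\varphi'(1)=0$, which is false. So $\rho^t\mathrm E_m\xi_t$ has a positive finite limit.

*Expectations are not revised.* Fix a node of date $m\ge L$. For $t\ge m$, put $N_t=\rho^t(\mathrm E_m\xi_t-\mathrm E_{m-1}\xi_t)$. Applying $\mathrm E_m-\mathrm E_{m-1}$ to (A.5) gives

$$N_t=\frac\alpha\rho N_{t+1}+(1-\alpha)\sum_{j\le t-m}\sum_l\lambda_{jl}\rho^{\,j-l}N_{t-j+l}. \tag{A.7}$$

The weights are nonnegative and sum to at most $\varphi(1/\rho)=1$. The sequence $N_t$ converges. Changing its sign if necessary, assume that the limit is nonnegative.

If $\inf_tN_t<0$, let $t$ be the last date attaining the infimum. Then $N_{t+1}>N_t$, so the right side of (A.7) exceeds $N_t$, a contradiction. Hence $N\ge0$.

The left side of (A.6) at $t=m$ is known at date $m-1$. So

$$\alpha N_m+(1-\alpha)\sum_l\bar e_l\rho^{-l}N_{m+l}=0,$$

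and $N_m=0$. Since (A.7) gives $N_t\ge(\alpha/\rho)N_{t+1}$, we get $N\equiv0$.

It follows that $\xi_t=\mathrm E_{L-1}\xi_t$ for $t\ge L$. There are finitely many nodes at date $L-1$, so $\xi_t\ge c\rho^{-t}$ along all paths for some $c>0$. As $Y_t/A_t$ is bounded,

$$\mathcal M_{0,T}(A_T\min\{\Gamma_T,1\})\ge c'\rho^{-T}\,\mathrm E_0\min\{\Gamma_T,1\}$$

for some $c'>0$. By the ergodic theorem, $\Gamma_T^{1/T}\to\bar g$ almost surely. Since $\rho<\min\{\bar g,1\}$, the right side diverges.

**Step 3: Overvaluation.** Return to an equilibrium with land. The process $Q_t=\pi_t(P_t+D_t)$ is a positive supermartingale. Theorem 1(i) gives $\xi_t\le CQ_t$, so

$$\Xi_m:=\sup_{t\ge m}\mathrm E_m\xi_t\le CQ_m.$$

We claim that, along every path and for $m\ge L$,

$$\Xi_m\le\bar\Xi:=\max_{1\le j\le L}\Xi_{m-j}.$$

Put $u_t=\mathrm E_m\xi_t-\bar\Xi$ for $t\ge m$, a bounded sequence. In (A.5), each conditional expectation with $t-j<m$ is at most $\bar\Xi$. Hence

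$$u_t\le\alpha u_{t+1}+(1-\alpha)\sum_{j\le t-m}\sum_l\lambda_{jl}u_{t-j+l}.$$

Take $\zeta\in(1,1/\rho)$, so that $\varphi(\zeta)<1$. If some $u_t>0$, then $u_t\zeta^{-t}$ attains a positive maximum $\bar u$. The inequality then gives $\bar u\le\varphi(\zeta)\bar u$, which is impossible. This proves the claim.

By induction, $\xi_t\le\max_{T\le m<T+L}\Xi_m$ for all $t\ge T$. In one period, $Q$ can rise at most by the reciprocal of the smallest positive transition probability. So $\xi_t\le C'Q_T$ for all $t\ge T$, with $C'$ independent of the node. Since $\pi_tD_t\le\delta_t\xi_t$,

$$\frac{V_T}{P_T}\le\frac{V_T+D_T}{P_T+D_T}\le C'\,\mathrm E_T\sum_{t\ge T}\delta_t .$$

By (5.1), the right side is a nonnegative supermartingale whose mean tends to zero. It therefore tends to zero almost surely. Every node thus has a successor with $V<P$, so land is overvalued.

**Step 4: Existence.** At any state prices, each household spends fixed shares of its wealth at the nodes of its life, or of its remaining life if it was born before date 0.

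Define a Markov chain that follows one unit of money. The unit starts with an initial owner, drawn according to the ownership shares. A household that receives it moves it to a node drawn according to its spending shares. At a node $s$, one of three things happens:

- With probability $(1-\alpha)(1-\chi_s)$, the unit goes to a household drawn in proportion to labor supplied at $s$.
- With probability $\alpha$, it moves to the immediate predecessor of $s$, or stops if $s$ is the initial node.
- Otherwise it stops.

Let $n_s$ be the expected number of visits to $s$. It is finite because each visit ends the process with probability at least $(1-\alpha)\chi_s>0$. It is positive because each node leads to its immediate successors through newborn workers.

Define capital and state prices recursively by

$$K_{t+1}=\alpha Y_s\sum_{s'}n_{s'}/n_s,\qquad \Pr(s)\pi_s=n_s/Y_s,$$

where $s$ has date $t$ and $s'$ ranges over its immediate successors. The Euler equation for capital holds. Give the initial owners wealth of total value 1 at these state prices, and let all households optimize. The balance equation for visits to $s$ is then the goods market condition at $s$.

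Define $P_t$ as aggregate savings minus $K_{t+1}$. Summing budget constraints shows that aggregate wealth at each node, including the initial one, is $\alpha Y_t+D_t+P_t$. Hence $\pi$ prices land, and the initial wealth equals the value of capital and land.

Finally, consider the set of strict successors of $s$. The value of household savings at $s$ is the net flow of money into this set through households. The value of $K_{t+1}$ is the flow out of it through firms. So $\Pr(s)\pi_sP_s$ is the expected number of entries minus the expected number of exits. Both are finite, and the difference is nonnegative because the unit starts outside the set. Thus $P\ge0$, and the pricing equation gives $P>0$. Complete markets implement the plans with any nonnegative division of land and capital. ∎

### A.4 Proof of Proposition 1

Choose $G_d<\min\{\bar R,1\}$ with $J(G_d)$ invertible. This excludes finitely many values, since $\det J$ is a nonzero Laurent polynomial. The sequence

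$$p_t=\sum_{s>t}\frac{G_d^{\,s-t}}{R^\circ_t\cdots R^\circ_{s-1}}$$

is positive and periodic, and it satisfies $R^\circ_{t-1}p_{t-1}=G_d(1+p_t)$.

Solve $J(G_d)v=p$, and set $R_t=R_t^\circ+\epsilon G_d^tv_t$ for $t\ge-L$. Define $P_t=S_t$ for $t\ge-1$, and $D_t=R_{t-1}P_{t-1}-P_t$ for $t\ge0$. Taylor's theorem gives, uniformly in $t$,

$$P_t=\epsilon G_d^t\big(p_t+O(\epsilon G_d^t)\big),\qquad D_t=\epsilon G_d^t\big(1+O(\epsilon G_d^t)\big).$$

For small $\epsilon>0$, both are positive, and $D_{t+1}/D_t\to G_d$.

Give the initial households the wealth they would have accumulated at these rates. Land earns the bond rate, aggregate savings equal its price, and (5.2) gives $C_t=1+D_t$. So this is an equilibrium. Since $\prod_tR_t/R^\circ_t$ converges to a positive limit,

$$\frac{P_T}{R_0\cdots R_{T-1}}=O\big((G_d/\bar R)^T\big)\to0 .$$

Hence there is no bubble. ∎

### A.5 Proof of Theorem 3

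**Part (i).** As $R\to\infty$, consumption in the last period of life diverges, because income at birth is positive. By (5.2), $S(R)>0$ for large $R$, and hence for all $R>R_{ss}$.

Choose $R_{ss}<R<g<G_d$. Assumption 1 holds with $\eta=1$, Assumption 2 holds with this $g$ and a small $\delta_*$, and rents are summable. By Theorem 1, it suffices to show that in every land-free equilibrium, the prices $q_t=1/(R_0\cdots R_{t-1})$ do not satisfy $q_tR^t\to0$. Indeed, $q_tg^t$ is then unbounded.

For any positive prices $q$, let $Z_s(q)$ be the sum of $q_s(c_s-e_s)$ over households born at date 0 or later. Let $\mathcal A$ be a finite set of dates. Suppose $q\ge q'$ on $\mathcal A$ and $q\le q'$ elsewhere. We claim that

$$\sum_{s\in\mathcal A}Z_s(q)\le\sum_{s\in\mathcal A}Z_s(q'). \tag{A.8}$$

A household's contribution is $\Theta I_{\mathcal A^c}-(1-\Theta)I_{\mathcal A}$. Here $\Theta$ is the share of wealth it spends on $\mathcal A$, and $I_{\mathcal A}$ and $I_{\mathcal A^c}$ are the values of its income on and off $\mathcal A$. Its spending at age $j$ and date $s$ is proportional to $\beta_{ij}^{1/\gamma_i}q_s^{1-1/\gamma_i}$. As $\gamma_i\le1$, moving from $q'$ to $q$ weakly lowers $\Theta$ and $I_{\mathcal A^c}$ and weakly raises $I_{\mathcal A}$. This proves (A.8).

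Now suppose that equilibrium prices satisfy $q_tR^t\to0$. Put $q'_t=\epsilon R^{-t}$ and $\mathcal A=\{t:q_t>q'_t\}$. This set is finite, and it contains $0,\dots,L-1$ if $\epsilon$ is small.

At any prices, the budget constraints give $\sum_{s\le t}Z_s=-q_tS_t$ for $t\ge L-1$. In a land-free equilibrium $S_t=0$, so the left side of (A.8) is zero. The right side is

$$-q'_{L-1}S(R)+\sum_{s\in\mathcal A,\ s\ge L}q'_s(R-1)S(R)<0,$$

a contradiction.

**Part (ii).** Put $\tau=1-1/\gamma\in(0,1)$. There are two types, with masses proportional to $1$ and $\mu$.

Type 1 lives for two periods, has endowment $(1,0)$, and has utility weights $(1,a^\gamma)$. At rate $R$, it saves $a/(a+R^\tau)$.

Type 2 lives for three periods, has endowment $(\theta,0,1)$, and has weights $(1,\theta^\gamma,\theta^{2\gamma})$, where $\theta>0$ is small. Facing the rates $(R,R')$, it consumes

$$c_0=\frac{\theta+1/(RR')}{1+\theta R^{-\tau}+\theta^2(RR')^{-\tau}},\qquad c_2=\theta^2(RR')^{1/\gamma}c_0 .$$

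Its debt is $c_0-\theta$ after age 0 and $(1-c_2)/R'$ after age 1. So the total debt $\Delta$ of the two type-2 cohorts that borrow at date $t$ satisfies

$$\Delta\le\frac1{R_tR_{t+1}}+\frac1{R_t}, \tag{A.9}$$

with equality in the limit $\theta\to0$.

*A cycle.* Let the interest rate alternate between $r^2$ and $1$, where $r\in(0,1)$. Let $\Delta_1$ and $\Delta_2$ be the debts when the current rate is $r^2$ and $1$, respectively. Aggregate savings vanish at both dates if

$$\frac a{a+r^{2\tau}}=\mu\Delta_1,\qquad\frac a{a+1}=\mu\Delta_2 .$$

We choose $a$ and $\mu$ to solve these equations:

$$a=\frac{\Delta_2-r^{2\tau}\Delta_1}{\Delta_1-\Delta_2},\qquad\mu=\frac a{(a+1)\Delta_2}.$$

As $\theta\to0$, we have $\Delta_1\to2/r^2$ and $\Delta_2\to1+1/r^2$, so

$$a\to\frac{1+r^2-2r^{2\tau}}{1-r^2},\qquad\mu\to\frac a{a+1}\cdot\frac{r^2}{1+r^2}. \tag{A.10}$$

As $r\to0$, these limits satisfy $a\to1$ and $\mu/r^2\to1/2$. In particular, they are positive for small $r$.

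*Steady states.* By (A.9), $S(R)>0$ whenever

$$\frac{\mu(1+R)(a+R^\tau)}{aR^2}<1. \tag{A.11}$$

The left side decreases in $R$. At $R=3r/4$ and the values (A.10), it tends to $8/9$ as $r\to0$. Fix a small $r$ and then a small $\theta$. Then $a,\mu>0$ and $R_{ss}<3r/4$, while the cycle has geometric mean rate $r$.

*Regularity.* The rate $R_{t+1}$ enters $S_t$ only through the newborn of type 2. So $\partial S_t/\partial R_{t+1}$ is proportional to $-\partial c_0/\partial R'$, which tends to $1/(R_tR_{t+1}^2)>0$ as $\theta\to0$. For small $\theta$, the map $\zeta^{-1}J(\zeta)$ therefore converges to an invertible weighted shift as $\zeta\to\infty$. Hence the cycle is regular.

Proposition 1 now gives an equilibrium without a bubble for all but finitely many $G_d\in(3r/4,r)$, although $R_{ss}<G_d<1$. ∎

For the numbers in §5.3, take $\gamma=2$ and $r=1/2$. Then (A.10) gives $a=1/3$ and $\mu=1/20$, and the left side of (A.11) is below $0.99$ at $R=0.48$.
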